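\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Nonlinear stage of noise-seeded modulational instability in a quasi-one-dimensional Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the break-up of a uniform condensate described by the Gross-Pitaevskii equation with cubic attraction and quartic Lee-Huang-Yang repulsion. The number of droplets produced by modulational instability is usually estimated from the linear gain spectrum, which no longer applies when the droplets form. Here the nonlinear stage is treated rigorously in the limit of weak noise. For every unstable plane wave, the field is shown to be a fixed nonlinear function of the linearly amplified noise. For noise of strength $\varepsilon$, the mean-square error is at most $C(\log 1/\varepsilon)^{-1+\eta}$ for any $\eta>0$, uniformly in the length of a long ring, and the exponent $-1$ is optimal. Locally the condensate follows one periodic solution with a random position and a random delay. We deduce a law of large numbers for the number of droplets, which contains the linear estimate as a plateau, and a Gumbel law for their birth times. The proof does not use integrability.
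\end{abstract}

\maketitle

\section{Introduction}

In an attractive Bose-Bose mixture, the Lee-Huang-Yang (LHY) energy of quantum fluctuations~\cite{LHY} can balance the mean-field attraction. The resulting quantum droplets were predicted by Petrov~\cite{Petrov} and later observed~\cite{Cabrera}. In an elongated trap with moderate transverse confinement, they are described by a Gross-Pitaevskii equation (GPE) with cubic and quartic terms~\cite{Debnath}.

Trains of solitons or droplets can be generated by modulational instability (MI)~\cite{Salasnich,Nguyen}. Their number is commonly estimated by dividing the length of the sample by the most unstable wavelength~\cite{Salasnich,Mithun,Otajonov2D,Cidrim}. For the cubic-quartic GPE, Otajonov, Umarov and Abdullaev~\cite{OUA} found the linear instability region and compared this estimate with simulations. They also pointed out that linear analysis does not describe the subsequent dynamics.

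More is known for the integrable cubic equation. Structures growing out of noise resemble the Akhmediev breather~\cite{AK,Dudley}. The finite-gap method describes the nonlinear stage for a fixed number of unstable modes~\cite{GS}, while noise in a long system has been studied in extensive simulations~\cite{AZ,Agafontsev}. For several non-integrable dispersive models it is proved that suitable small perturbations reach a finite size~\cite{JLL}. Such theorems do not identify the state produced by typical noise. The closest rigorous results known to us concern the parabolic Allen-Cahn equation~\cite{HLR,BVV}. There the unstable state decays into a nonlinear function of a Gaussian field, in line with the approximation of Kawasaki, Yalabik and Gunton~\cite{KYG}.

In this work we prove a result of this type for the cubic-quartic GPE, which has no smoothing effect and no maximum principle. The number of unstable modes may be arbitrarily large. We combine the high-order expansion of Grenier~\cite{Grenier} with a relative energy estimate of the kind used in Ref.~\cite{Struwe}. This estimate is applied to ensemble averages, and the LHY term makes it coercive. We therefore need no pointwise bound on the solution, which is why the result is uniform in the system size. We then calculate the number of droplets and the distribution of their birth times.

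\section{The model and results}

We start from the dimensionless quasi-one-dimensional GPE
\begin{equation}
i\psi_\tau+\tfrac12\psi_{XX}+\gamma|\psi|^2\psi-\delta|\psi|^3\psi=0,\qquad \gamma,\delta>0 .
\end{equation}
The plane wave $Ae^{-i\mu\tau}$, with $\mu=-\gamma A^2+\delta A^3$, is linearly unstable for $0<A<2\gamma/(3\delta)$~\cite{OUA}. We fix any such $A$. The largest growth rate is $G=\gamma A^2-\frac32\delta A^3$, attained at $k_{\max}=\sqrt{2G}$. The substitution $\psi=Ae^{-i\mu\tau}q(x,t)$, $x=k_{\max}X$, $t=G\tau$ gives
\begin{equation}
iq_t+q_{xx}=g(q),\qquad g(q)=\big[\beta(|q|^3-1)-(1+\tfrac32\beta)(|q|^2-1)\big]q ,
\label{gpe}
\end{equation}
where $\beta=2\delta A/(2\gamma-3\delta A)>0$. The conserved energy has density $|q_x|^2+V(q)$, with
\[
V(q)=\tfrac25\beta|q|^5-(\tfrac12+\tfrac34\beta)|q|^4+(1+\tfrac12\beta)|q|^2 .
\]
We identify $\mathbb C$ with $\mathbb R^2$, so that $DV=2g$. The third derivatives of $g$ are locally Lipschitz and $V\ge c|q|^5-C$. Standard local theory and energy conservation therefore give global solutions in the Sobolev space $H^3$ on any ring.

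On a ring of length $L$ we take
\begin{equation}
q(x,0)=1+\varepsilon\xi(x),\qquad
\xi(x)=L^{-1/2}\sum_{k\in(2\pi/L)\mathbb Z}\sqrt{S(k)}\,\xi_ke^{ikx}.
\label{noise}
\end{equation}
The $\xi_k$ are independent and identically distributed. Their law is rotation invariant, $\E|\xi_k|^2=1$, and $\E e^{c|\xi_k|^2}<\infty$ for some $c>0$. This covers both Gaussian noise and random phases. The spectrum $S\ge0$ is even and bounded, decays faster than any power, and is continuous at $k=1$ with $S(1)=1$. We assume that $\varepsilon$ is small and that $L\ge(\log1/\varepsilon)^{1/2}$. There is no upper bound on $L$, and the constants below do not depend on $\varepsilon$, $L$ or $t$.

\medskip\noindent\textit{Linear analysis.}
For $q=1+w$, Eq.~(\ref{gpe}) becomes
\begin{equation}
w_t=\cL w+F(w),\qquad \cL w=i(w_{xx}+w+\bar w),
\end{equation}
where $F(w)=-i[g(1+w)+w+\bar w]$. Near zero, $F$ is a convergent power series in $w,\bar w$ that starts with quadratic terms. On the Fourier coefficients of $(\operatorname{Re}w,\operatorname{Im}w)$, the operator $\cL$ acts as
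\[
\hat\cL(k)=\begin{pmatrix}0&k^2\\2-k^2&0\end{pmatrix}.
\]
The eigenvalues are $\pm\lambda$, with $\lambda^2=1-(k^2-1)^2$. The symmetric part of $\hat\cL$ has norm 1, and $e^{t\hat\cL}=\cosh\lambda t+\hat\cL\,\lambda^{-1}\sinh\lambda t$. Taking $\operatorname{Re}\lambda\ge0$, we get for $t\ge0$
\begin{equation}
\|e^{t\hat\cL}\|\le e^t,\qquad \|e^{t\hat\cL}\|\le[1+t(2+k^2)]e^{t\operatorname{Re}\lambda}.
\label{symbol}
\end{equation}
In the band $B=[3/4,5/4]$ the eigenvectors are $(1,\pm\kappa)$, where $\kappa=\sqrt{2-k^2}/k$, and
\begin{equation}
(k-1)^2\le1-\lambda(k)\le6(k-1)^2 .
\label{band}
\end{equation}

Write $\operatorname{Re}\xi=L^{-1/2}\sum u_ke^{ikx}$ and $\operatorname{Im}\xi=L^{-1/2}\sum v_ke^{ikx}$. The amplified part of the noise at time $T$ is
\begin{equation}
\zeta(x)=\varepsilon L^{-1/2}\sum_{k\in B}(u_k+v_k/\kappa)\,e^{\lambda(k)T}e^{ikx}.
\label{zeta}
\end{equation}
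Its terms are independent and rotation invariant, with variances
\[
\omega_k=\frac{\varepsilon^2S(k)\,e^{2\lambda(k)T}}{L(2-k^2)} .
\]
We define $T$ by $\sum_{k\in B}\omega_k=1$, so that $\E|\zeta(x)|^2=1$. Comparison of sums with Gaussian integrals, using Eq.~(\ref{band}), shows that $T\sim\log(1/\varepsilon)$ and
\begin{equation}
\varepsilon\asymp T^{1/4}e^{-T},\qquad \omega_k\le C\sqrt T\,L^{-1}e^{-2T(k-1)^2}.
\label{weights}
\end{equation}
Here $\asymp$ denotes two-sided bounds with constant factors. If $L/\sqrt T\to\infty$, the expansion $\lambda=1-2(k-1)^2+\dots$ gives $\varepsilon^2e^{2T}/(4\sqrt{\pi T})\to1$, that is,
\begin{equation}
T=\log(1/\varepsilon)+\tfrac14\log\big(16\pi\log(1/\varepsilon)\big)+o(1).
\label{T}
\end{equation}
Throughout, $s=t-T$.

\medskip\noindent\textit{The nonlinear profile.}
We seek a $2\pi$-periodic solution of Eq.~(\ref{gpe}) in the form used in the parametrization of unstable manifolds~\cite{CFL},
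\begin{equation}
\Psi(\theta,\sigma)=1+\sum_{j\ge1}W_j(e^{\sigma+i\theta}),\qquad W_1(z)=(1+i)\operatorname{Re}z .
\label{series}
\end{equation}
Here $\theta$ is position, $\sigma$ is time, and $W_j$ is a homogeneous polynomial of degree $j$ in $z,\bar z$. Let $F_j(w_1,\dots,w_{j-1})$ be the coefficient of $y^j$ in $F(\sum_iy^iw_i)$ for real $y$. The equation for $W_j$, regarded as a function of $\theta$, is
\begin{equation}
(j-\cL)W_j=F_j(W_1,\dots,W_{j-1}),\qquad j\ge2 .
\label{rec}
\end{equation}
By Eq.~(\ref{symbol}), $\|(j-\cL)^{-1}\|\le1$ on $H^3$. Thus Eq.~(\ref{rec}) has a unique solution, which is a trigonometric polynomial of the required form.

To prove convergence, use a submultiplicative multiple of the $H^3$ norm. Let $\tilde F(Y)$ be the series of $F$ with each coefficient replaced by its modulus and with $w=\bar w=Y$. By induction, $\|W_j\|$ is bounded by the $j$th Taylor coefficient of the solution of $Y=\|W_1\|y+\tilde F(Y)$. This solution is analytic near $y=0$. Hence the series~(\ref{series}) converges in $H^3$ for $e^\sigma\le2z_0$, with some $z_0>0$.

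We continue $\Psi$ to all $\sigma$ by solving Eq.~(\ref{gpe}), and define
\[
\Phi(e^{\sigma+i\theta})=\Psi(\theta,\sigma),\qquad\Phi(0)=1,\qquad \Phi_z(\theta)=\Phi(ze^{i\theta}).
\]
The function $\Phi$ depends only on $\beta$. For every $z$, the family $\Phi_{e^sz}$ is an exact solution of Eq.~(\ref{gpe}). Our main result is the following.

\begin{theorem}
Let $\eta>0$ and let $J$ be a bounded interval. There is a constant $C$ such that, for all small $\varepsilon$, all $L\ge(\log1/\varepsilon)^{1/2}$, all $x$ and all $-T\le s\le(\log T)^{1/5}$,
\begin{equation}
\E\,\big\|q(x+\cdot\,,T+s)-\Phi_{e^s\zeta(x)}\big\|^2_{H^1(J)}\le C\,T^{-1+\eta}\min(1,e^s).
\label{main}
\end{equation}
In particular, $\E|q(x,T+s)-\Phi(e^s\zeta(x))|^2\le CT^{-1+\eta}$.
\end{theorem}

Near a point $x$, the condensate is therefore the solution $\Psi$, displaced by $\arg\zeta(x)$ and advanced in time by $\log|\zeta(x)|$. The range of $s$ eventually contains any fixed time interval of the evolution of $\Psi$, however strong the modulation is. The proof takes five steps.

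All random fields below are stationary in $x$, except the local comparison solutions $\Psi^y$. We may thus take $x=0$ and $J=[-\ell,\ell]$. Set $\|f\|_p=(\E|f(0)|^p)^{1/p}$, which also equals $(\E L^{-1}\int|f|^pdx)^{1/p}$. We write $f\prec b$ if $\|\partial_x^jf\|_p\le C_{j,p}\,b$ for all $j\ge0$ and all finite $p$. By H\"older's inequality such bounds can be multiplied. By Sobolev embedding they also control all moments of suprema over bounded intervals. Energy conservation gives
\begin{equation}
\|q_x(t)\|_2+\|q(t)\|_5\le C\quad\text{for all }t .
\label{apriori}
\end{equation}

\medskip\noindent\textit{Step 1: relative energy.}
Let $\phi$ be an approximate solution with residual $\cR=i\phi_t+\phi_{xx}-g(\phi)$. Put $r=q-\phi$, $b=1+|\phi|+|r|$ and
\[
\mathcal H=|r_x|^2+V(q)-V(\phi)-DV(\phi)\cdot r .
\]
With $Q=-r_{xx}+g(q)-g(\phi)$ we have $r_t=-i(Q-\cR)$, so $\operatorname{Re}(Q\bar r_t)=\operatorname{Im}(Q\bar\cR)$. Differentiation and integration by parts give
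\begin{align}
\frac{d}{dt}\int\mathcal H&=2\operatorname{Im}\int\big[r_x\bar\cR_x+(g(q)-g(\phi))\bar\cR\big]
+\int\big[DV(q)-DV(\phi)-D^2V(\phi)r\big]\cdot\phi_t,\label{id}\\
\frac{d}{dt}\int|r|^2&=2\operatorname{Im}\int\big[g(q)-g(\phi)-\cR\big]\bar r .\label{id2}
\end{align}

Since $\beta>0$, there is a constant $K$ such that the eigenvalues of $D^2V(q)+2K$ are comparable to $(1+|q|)^3$. Also $\int_0^1(1-y)|\phi+yr|^3dy\asymp(|\phi|+|r|)^3$, because the cube root of the left side is a norm on $\mathbb C^2$. Taylor's formula then yields
\begin{equation}
\cE:=\E\big(\mathcal H+K|r|^2\big)\asymp\E\big(|r_x|^2+b^3|r|^2\big).
\label{coercive}
\end{equation}

We have $|g(q)-g(\phi)|\le Cb^3|r|$, and the last bracket in Eq.~(\ref{id}) is at most $Cb^2|r|^2$. For any $\Lambda(t)\ge1$,
\[
b^3|r||\cR|\le b^3|r|^2+b^3|\cR|^2,\qquad
b^2|r|^2|\phi_t|\le\Lambda b^3|r|^2+b^4|\phi_t|\mathbf 1_{|\phi_t|>\Lambda}.
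\]
If $\|\phi\|_5$ is bounded, then so is $\|b\|_5$, by Eq.~(\ref{apriori}). Averaging Eqs.~(\ref{id}) and (\ref{id2}) and applying H\"older's inequality, we obtain, in the time-integrated sense,
\begin{equation}
\frac{d\cE}{dt}\le C_1\Lambda\cE+C\Big(\|\cR_x\|_2^2+\|\cR\|_5^2+\|\phi_t\mathbf 1_{|\phi_t|>\Lambda}\|_5\Big).
\label{gronwall}
\end{equation}
The constant $C_1$ comes from pointwise inequalities and depends only on $\beta$.

\medskip\noindent\textit{Step 2: bounds on the profile.}
We show that, in norms over one period,
\begin{gather}
\|\Phi_z\|_{H^1}\le C,\qquad \|\Psi_\sigma(\cdot,\sigma)\|_{L^\infty}\le C(1+\sigma_+)^3,\label{prof1}\\
\|\Phi_z-\Phi_{z'}\|_{H^2}\le C(1+|z|+|z'|)^C|z-z'|,\label{prof2}
\end{gather}
where $\sigma_+=\max(\sigma,0)$. For $|z|,|z'|,e^\sigma\le z_0$ these bounds follow from the series. The first one holds in general by energy conservation.

Let $f=\Psi_\sigma$. Apply Eq.~(\ref{id}) to two time translates of $\Psi$, for which $\cR=0$. Divide by the square of the time shift and let the shift tend to zero. Since $\Psi\in C^1(\mathbb R;H^1)$, this gives
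\[
\frac{d}{d\sigma}\int\Big(|f_\theta|^2+\tfrac12D^2V(\Psi)[f,f]\Big)=\tfrac12\int D^3V(\Psi)[f,f,f].
\]
Equation~(\ref{gpe}) shows that $\|f\|_{H^{-1}}\le C$. By interpolation,
\[
\|f\|_{L^2}^2\le C\|f\|_{H^1},\qquad\|f\|_{L^\infty}\le C\|f\|_{H^1}^{3/4},\qquad\int|f|^3\le C\|f\|_{H^1}^{7/4}.
\]
Adding a large constant to the differentiated integral produces a quantity $Y\asymp1+\|f\|_{H^1}^2$ with $Y'\le CY^{7/8}$. Therefore $\|f\|_{H^1}\le C(1+\sigma_+)^4$, which proves Eq.~(\ref{prof1}). It also gives $\|\Psi\|_{H^2}\le C(1+\sigma_+)^2$.

On bounded subsets of $H^1$, the chain rule gives
\begin{align*}
\|g(f_1)-g(f_2)\|_{H^1}&\le C\|f_1-f_2\|_{H^1},\\
\|g(f_1)-g(f_2)\|_{H^2}&\le C\|f_1-f_2\|_{H^2}+C\|f_1\|_{H^2}\|f_1-f_2\|_{H^1}.
\end{align*}
Suppose that $|z|\ge|z'|$ and $|z|>z_0$, and put $\sigma=\log(|z|/z_0)$. Then $\Phi_z$ and $\Phi_{z'}$ arise from $\Phi_{e^{-\sigma}z}$ and $\Phi_{e^{-\sigma}z'}$ after time $\sigma$. Duhamel's formula and Gronwall's inequality, first in $H^1$ and then in $H^2$, bound the growth of their difference by $Ce^{C\sigma}$. This proves Eq.~(\ref{prof2}).

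\medskip\noindent\textit{Step 3: amplification of the noise.}
In this step and the next, $-T\le s\le0$ and $\alpha=(1+|s|)e^s\le1$. By Hoeffding's inequality, a real-linear function $f$ of the noise satisfies $\mathbb P(|f|>y\|f\|_2)\le Ce^{-cy^2}$. For such functions it suffices to estimate variances. Equation~(\ref{weights}) gives
\begin{equation}
\zeta\prec1,\qquad(\partial_x-i)\zeta\prec T^{-1/2}.
\label{slow}
\end{equation}

Define
\[
w_1=\varepsilon e^{t\cL}\xi,\qquad w_j=\int_0^te^{(t-t')\cL}F_j(w_1,\dots,w_{j-1})\,dt'\quad(j\ge2),\qquad Y_j=W_j(e^s\zeta).
\]
We claim that, for each $j$,
\begin{equation}
w_j\prec\alpha^j,\qquad w_j-Y_j\prec T^{-1/2}\alpha^j .
\label{picard}
\end{equation}
Since $Y_j\prec e^{js}$, only the second bound needs proof.

Consider $j=1$. If $t\le T/2$, then $|s|\ge T/2$, and both $w_1$ and $Y_1$ are $\prec T^{1/4}e^s\le CT^{-1/2}\alpha$. Let $t\ge T/2$. By Eq.~(\ref{symbol}), the modes with $|k|\notin B$ and the decaying modes contribute $\prec\varepsilon(1+t)e^{\lambda_1t}$ for some $\lambda_1<1$. This is at most $CT^{-1/2}e^s$. For the growing modes, the multipliers in $w_1$ and $Y_1$ differ by
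\[
\big|e^{\lambda t}(1,\kappa)-e^{s+\lambda T}(1,1)\big|\le C(1+|s|)\,|k-1|\,e^{t-T(k-1)^2/2}.
\]
The resulting variance is at most $C\varepsilon^2e^{2t}(1+|s|)^2T^{-3/2}\le CT^{-1}\alpha^2$. Spatial derivatives obey the same bounds.

For $j\ge2$ we need a bound on the propagator. Duhamel's formula and Eq.~(\ref{symbol}) give $\|\partial_ke^{t\hat\cL}\|\le2|k|te^t$. Hence $e^{t\hat\cL}/(1+k^2)$ has $H^1(\mathbb R)$ norm at most $C(1+t)e^t$, and its inverse Fourier transform has the same bound in $L^1(\mathbb R)$. Consequently
\[
\|e^{t\cL}f\|_p\le C(1+t)e^t\,\|(1-\partial_x^2)f\|_p .
\]
Moreover, $\alpha(s-y)\le(1+y)e^{-y}\alpha(s)$ for $y\ge0$, and $\int_0^\infty(1+y)^{j+1}e^{(1-j)y}dy<\infty$. Thus the Duhamel integral of a source $\prec\alpha^j$ is again $\prec\alpha^j$.

By Eq.~(\ref{slow}), $\partial_x$ acts on polynomials in $\zeta,\bar\zeta$ as $\partial_\theta$ does, up to an error $\prec T^{-1/2}$. Equation~(\ref{rec}) therefore implies
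\[
(\partial_t-\cL)Y_j-F_j(Y_1,\dots,Y_{j-1})\prec T^{-1/2}e^{js}.
\]
By the induction hypothesis, $(\partial_t-\cL)(w_j-Y_j)\prec T^{-1/2}\alpha^j$. The initial value contributes
\[
e^{t\cL}Y_j|_{t=0}\prec(1+t)e^{-(j-1)t}e^{js}\le CT^{-1}\alpha^j,
\]
where we used $T\le(1+t)(1+|s|)$. This proves Eq.~(\ref{picard}).

\medskip\noindent\textit{Step 4: the weakly nonlinear stage.}
Fix an integer $m\ge4$ with $2m+2>C_1$, and take $\phi^{\rm I}=1+w_1+\dots+w_m$. At $t=0$ it equals $q$. Let $F^{(m)}$ be the Taylor polynomial of $F$ of degree $m$. Since $F$ has quartic growth, for all $w\in\mathbb C$,
\[
|F-F^{(m)}|\le C|w|^{m+1},\qquad|D(F-F^{(m)})|\le C|w|^m .
\]
In the residual, the terms of $F^{(m)}$ up to order $m$ cancel by the definition of $w_j$. Hence $\|\cR_x\|_2+\|\cR\|_5\le C\alpha^{m+1}$. The equations for $w_j$ also give $\phi^{\rm I}_t\prec\alpha$, so
\[
\|\phi^{\rm I}_t\mathbf 1_{|\phi^{\rm I}_t|>1}\|_5\le\big\||\phi^{\rm I}_t|^{2m+2}\big\|_5\le C\alpha^{2m+2}.
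\]
Equation~(\ref{gronwall}) with $\Lambda=1$ now yields
\begin{equation}
\cE^{\rm I}\le C\alpha^{2m+2}\le Ce^{2ms}.
\label{stage1}
\end{equation}

For each point $y$ introduce the exact solution
\[
\Psi^y(x,t)=\Phi_{e^sZ(y)}(x),\qquad Z(y)=\zeta(y)e^{-iy},
\]
and note that $|Z'|=|(\partial_y-i)\zeta|$. We compare $\phi^{\rm I}$ with $\Psi^0$ by three replacements. First, replace $w_j$ by $Y_j$, using Eq.~(\ref{picard}). Second, replace $Z(x)$ by $Z(0)$ in $Y_j=W_j(e^sZ(x)e^{ix})$, using Eq.~(\ref{slow}). Third, use
\[
\Big\|\Phi_z-1-\sum_{j\le m}W_j(ze^{i\theta})\Big\|_{H^1}\le C|z|^{m+1}.
\]
This holds for small $z$ by the series and for all other $z$ by Eq.~(\ref{prof1}). For every finite $p$ we obtain
\begin{equation}
\big(\E\|\phi^{\rm I}-\Psi^0\|^p_{H^1(J)}\big)^{1/p}\le C\big(T^{-1/2}\alpha+e^{ms}\big).
\label{match}
\end{equation}

Let $s_0=-a\log T$, where $a>0$ will be chosen below, and require also $(2m-1)a\ge1$. For $s\le s_0$, Eqs.~(\ref{stage1}) and (\ref{match}) bound the left side of Eq.~(\ref{main}) by $CT^{-1}e^s$.

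\medskip\noindent\textit{Step 5: the strongly nonlinear stage.}
Let $s_0\le s\le s_1=(\log T)^{1/5}$. Choose a smooth even function $\chi\ge0$, supported in $[-1,1]$, with unit integral. We glue the exact solutions together by setting
\[
\phi^{\rm II}(x,t)=\int\chi(x-y)\Psi^y(x,t)\,dy .
\]
This field is stationary and $L$-periodic. By Eq.~(\ref{prof1}), its $H^1(J)$ norm is bounded by a deterministic constant.

Let $\Delta=\sup_{|y|\le\ell+1}\|\Psi^y-\Psi^0\|_{H^2(J)}$. Equations~(\ref{prof2}) and (\ref{slow}) give
\begin{equation}
(\E\Delta^p)^{1/p}\le C\,T^{-1/2}(1+e^s)^C .
\label{Delta}
\end{equation}
Since $\int\chi'=\int\chi''=0$, the residual is
\[
\cR=\int\Big[(\chi''+2\chi'\partial_x)(\Psi^y-\Psi^0)+\chi\,\big(g(\Psi^y)-g(\Psi^0)\big)\Big]dy+g(\Psi^0)-g(\phi^{\rm II}),
\]
where $\chi$ and its derivatives are evaluated at $x-y$. It follows that
\begin{equation}
\|\phi^{\rm II}-\Psi^0\|_{H^1(J)}+\|\cR\|_{H^1(J)}\le C\Delta .
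\label{res2}
\end{equation}
In particular, $\|\cR_x\|_2^2+\|\cR\|_5^2\le T^{-1+o(1)}$.

Take $\Lambda=C_2[1+(s+\log\log T)_+]^3$, with $C_2$ large and depending only on $\beta$. Equation~(\ref{prof1}) gives
\[
|\phi^{\rm II}_t|\le\frac\Lambda2+C\int\chi(x-y)\,(1+s_1+|\zeta(y)|)^3\,\mathbf 1_{|\zeta(y)|>\log T}\,dy .
\]
Where $|\phi^{\rm II}_t|>\Lambda$, the left side is at most twice the last term. As $\mathbb P(|\zeta|>\log T)\le Ce^{-c(\log T)^2}$, we get $\|\phi^{\rm II}_t\mathbf 1_{|\phi^{\rm II}_t|>\Lambda}\|_5\le CT^{-1}$. Furthermore,
\[
\int_{s_0}^{s_1}\Lambda\,ds\le C_2a\log T+O\big((\log T)^{4/5}\big).
\]

At $s=s_0$ write $q-\phi^{\rm II}=(q-\phi^{\rm I})+(\phi^{\rm I}-\Psi^0)+(\Psi^0-\phi^{\rm II})$. Since $\phi^{\rm II}$ is bounded, Eq.~(\ref{coercive}) gives $\cE^{\rm II}\le C(\|r_x\|_2^2+\|r\|_2^2+\|r\|_5^5)$. By Eqs.~(\ref{stage1})--(\ref{res2}), this is at most $CT^{-1}$ at $s=s_0$. Integrating Eq.~(\ref{gronwall}), we find
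\[
\cE^{\rm II}\le T^{-1+C_1C_2a+o(1)},\qquad s_0\le s\le s_1 .
\]
By Eqs.~(\ref{Delta}) and (\ref{res2}), the same bound holds for $\E\|q-\Psi^0\|^2_{H^1(J)}$. In this range $\min(1,e^s)\ge T^{-a}$. The constants $C_1$ and $C_2$ do not depend on $a$ or $m$. We may therefore choose first $a<\eta/(1+C_1C_2)$ and then $m$. This proves Theorem~1. $\square$

\medskip
The exponent in Eq.~(\ref{main}) is optimal. Let $L/\sqrt T\to\infty$ and $s=-a\log T$. The imaginary part of $w_1-Y_1$ minus its real part has the multiplier $(\kappa-1)e^{\lambda t}$ on the growing modes, and $\kappa'(1)=-2$. Hence $\|w_1-Y_1\|_2\ge cT^{-1/2}e^s$. By Eqs.~(\ref{picard}) and (\ref{stage1}), the other contributions to $\|q-\Phi(e^s\zeta)\|_2$ are $O(T^{-1/2}\alpha^2+e^{ms})$, which is smaller for large $m$. Since $a>0$ is arbitrary, Eq.~(\ref{main}) fails for every $\eta<0$.

\medskip\noindent\textit{The number of droplets and their birth times.}
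We count as a droplet any crest of $|q|$ that exceeds a threshold $h$. More precisely, let $N_h(t)$ be half the number of points of the ring at which $|q|=h$. Let $\nu_h(\sigma)$ be the same quantity for one period of $\Psi(\cdot,\sigma)$.

To define birth times we use the density $\chi*|q|^2$, as measured with a finite imaging resolution. Let $P_n(t)$ be the fraction of points $x$ for which this density has reached the value $n$ somewhere in the cell $[x,x+2\pi]$ by time $t$. The corresponding running maximum for the profile is
\[
D(\sigma)=\sup_{\sigma'\le\sigma}\max_\theta\,(\chi*|\Psi|^2)(\theta,\sigma').
\]
It is continuous and nondecreasing, and it rises from 1 to a limit $n_{\max}>1$. For all but countably many $n\in(1,n_{\max})$, the equation $D(\sigma_n)=n$ has a unique solution $\sigma_n$.

\begin{theorem}
Fix $s\in\mathbb R$, and let $\varepsilon\to0$ with $L/\sqrt T\to\infty$. Define
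\begin{equation}
\bar\nu_h(s)=\int_0^\infty\nu_h(s+\log R)\,2Re^{-R^2}dR .
\label{nubar}
\end{equation}
Then
\begin{equation}
\E\int_0^\infty\Big|\frac{2\pi}{L}N_h(T+s)-\bar\nu_h(s)\Big|\,dh\to0 .
\label{count}
\end{equation}
For every $n\in(1,n_{\max})$ for which $\sigma_n$ is unique,
\begin{equation}
\E\,\big|P_n(T+s)-\exp\big(-e^{-2(s-\sigma_n)}\big)\big|\to0 .
\label{gumbel}
\end{equation}
\end{theorem}

We first establish a law of large numbers for $\zeta$. Its covariance $\Gamma(y)=\sum\omega_ke^{iky}$ satisfies
\[
L^{-1}\int_0^L|\Gamma|^2dy=\sum\omega_k^2\le\max\omega_k\le C\sqrt T/L\to0 .
\]
Thus $\Gamma(y)$ is small outside a vanishing fraction of the ring. Whenever $\Gamma(y)\to0$, Lyapunov's central limit theorem shows that $(\zeta(0),\zeta(y))$ converges to a pair of independent standard complex Gaussians. Let $\zeta_\infty$ be such a Gaussian; its modulus has density $2Re^{-R^2}$. Computing the mean and variance, we obtain
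\begin{equation}
L^{-1}\int_0^Lf(\zeta(x))\,dx\to\E f(\zeta_\infty)\quad\text{in mean}
\label{lln}
\end{equation}
for every bounded continuous $f$. The result extends to $f$ with values in a Banach space, by finite-dimensional approximation on discs.

For $f\in H^1(0,2\pi)$, let $\mathcal N(f)$ be the function $h\mapsto\frac12\#\{x\in(0,2\pi):|f(x)|=h\}$. Banach's indicatrix formula states that $\|\mathcal N(f)\|_{L^1}=\frac12\int\big|\partial_x|f|\big|\,dx$. The map $\mathcal N:H^1\to L^1$ is continuous. Indeed, if $f_j\to f$ in $H^1$, then $|f_j|\to|f|$ in $H^1$, so the $L^1$ norms converge. For almost every $h$, the solutions of $|f|=h$ are finitely many sign changes of $|f|-h$, and these persist under small uniform perturbations. Hence $\liminf\mathcal N(f_j)\ge\mathcal N(f)$ almost everywhere, and Scheff\'e's lemma gives convergence in $L^1$.

Now $2\pi N_h=\int_0^L\mathcal N(q(x+\cdot))(h)\,dx$, and $\mathcal N(\Phi_z)(h)=\nu_h(\log|z|)$ for almost every $h$. With probability arbitrarily close to one, $\Phi_{e^s\zeta(x)}$ lies in a fixed compact subset of $H^1$. Theorem~1 therefore shows that $\|\mathcal N(q(x+\cdot))-\mathcal N(\Phi_{e^s\zeta(x)})\|_{L^1}\to0$ in probability. Its second moment is bounded by Eqs.~(\ref{apriori}) and (\ref{prof1}), so it also tends to zero in mean. Equation~(\ref{lln}) then gives Eq.~(\ref{count}).

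For the birth times we use the continuity equation $\partial_t|q|^2=-2\partial_x\operatorname{Im}(\bar qq_x)$, which also holds for $\Psi^0$. If $J\supset[-1,2\pi+1]$, then for $y\in[0,2\pi]$,
\[
\big|\partial_t\,\chi*(|q|^2-|\Psi^0|^2)(y)\big|\le C\|q-\Psi^0\|_{H^1(J)}\big(1+\|q\|_{H^1(J)}\big).
\]
By Eqs.~(\ref{main}) and (\ref{apriori}), the expected integral of the right side over $0\le t\le T+s$ is $O(T^{(\eta-1)/2})$. The initial difference also tends to zero. Hence the running maximum of the measured density in the cell at $x$ differs from $D(s+\log|\zeta(x)|)$ by a quantity that tends to zero in probability.

The law of $|\zeta_\infty|$ has no atoms. So, with probability tending to one, the cell has reached $n$ exactly when $|\zeta(x)|>e^{\sigma_n-s}$. Bounding the indicator of this event above and below by continuous functions in Eq.~(\ref{lln}) proves Eq.~(\ref{gumbel}). $\square$

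\medskip
In the original variables, Eq.~(\ref{count}) gives the number of droplets per unit length as
\begin{equation}
\rho=\frac{k_{\max}}{2\pi}\,\bar\nu_h(G\tau-T).
\label{rho}
\end{equation}
The linear estimate of Ref.~\cite{OUA} corresponds to $\bar\nu_h=1$, and we can now say when it applies. The series~(\ref{series}) is even in $\theta$, and $|\Psi|^2=1+2e^\sigma\cos\theta+O(e^{2\sigma})$ in $C^2$. There is thus a time $\sigma_*$, independent of $\varepsilon$, before which $|\Psi|$ has one growing maximum per period and one minimum, which lies below 1. For $1<h<h_*=|\Psi(0,\sigma_*)|$, let $\sigma(h)$ be the time at which this maximum passes $h$. Then $\nu_h=0$ for $\sigma<\sigma(h)$ and $\nu_h=1$ for $\sigma(h)<\sigma\le\sigma_*$. Since $\int\nu_h\,dh\le C$ at all times,
\begin{equation}
\int_1^{h_*}\big|\bar\nu_h(s)-\exp\big(-e^{-2(s-\sigma(h))}\big)\big|\,dh\le C\exp\big(-e^{2(\sigma_*-s)}\big).
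\end{equation}
For low thresholds, $\rho$ therefore rises along a Gumbel curve to the plateau $k_{\max}/2\pi$. At later times or higher thresholds Eq.~(\ref{rho}) remains valid, with $\nu_h$ determined by the single periodic solution $\Psi$.

The LHY term also affects the shape of the pattern. The quadratic part of $F(u+iv)$ is $-2uv+i[(3-\frac32\beta)u^2+v^2]$, and Eq.~(\ref{rec}) gives
\[
W_2(e^{i\theta})=-\tfrac12+i\big(\tfrac12-\tfrac38\beta\big)+\big[\tfrac12-\tfrac14\beta+i\big(\tfrac12-\tfrac18\beta\big)\big]\cos2\theta .
\]
Consequently,
\begin{equation}
|\Psi|^2=1+2e^\sigma\cos\theta+\tfrac12(4-\beta)e^{2\sigma}\cos2\theta+O(e^{3\sigma}).
\end{equation}
The second harmonic changes sign at $\beta=4$, that is, at $A=4\gamma/(7\delta)$. Below this amplitude the crests sharpen first, while for $4\gamma/(7\delta)<A<2\gamma/(3\delta)$ the troughs do. As a check, at $\beta=0$ these coefficients agree with those of the Akhmediev breather~\cite{AK},
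\[
\Phi(z)=\frac{1-|z|^2/2+i\operatorname{Re}z}{1+|z|^2/2-\operatorname{Re}z}.
\]

These predictions could be tested after an interaction quench in a ring or a long box trap. Droplets appear around the time $T/G$, with $T$ given by Eq.~(\ref{T}). Their birth times follow the law~(\ref{gumbel}), which is familiar from the decay of a single unstable mode~\cite{Haake} and here describes the cells of one sample. Its standard deviation is $\pi/(2\sqrt6\,G)$, whatever the noise level and the detection threshold. Theorem~1 also implies that $\E|q(x+2\pi,t)-q(x,t)|^2\to0$ throughout its time range. Mergers that destroy the local period $2\pi/k_{\max}$ can therefore affect only a vanishing fraction of the sample at these times.

\section{Conclusions}

We have described the nonlinear stage of noise-seeded MI in the cubic-quartic GPE for every unstable plane wave and for arbitrarily long rings. In the weak-noise limit the condensate equals $\Phi(e^{t-T}\zeta(x))$, where $\zeta$ is the linearly amplified noise and $\Phi$ is fixed by one periodic solution. The error bound has the optimal exponent. It leads to a formula for the number of droplets, which justifies the linear estimate and extends it to finite modulation depth, and to an explicit distribution of birth times.

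The convergence is logarithmic in the noise strength, and we have not computed the constants. For $\beta>0$ the profile is defined by a convergent series and its continuation in time, not by a closed formula. The coalescence observed in simulations~\cite{OUA,Mithun} lies beyond the time range of Theorem~1 and remains an open problem.

\end{document}
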